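\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx,bussproofs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vvee}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\Gcp}{\mathsf{G3cp}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Lr}[1]{\mathsf{L}{#1}}
\newcommand{\Rr}[1]{\mathsf{R}{#1}}
\newcommand{\Var}{\mathsf{P}}
\renewcommand{\phi}{\varphi}

\title{Cut Elimination for Basic Propositional Team Logic\\(One Slice at a Time)}
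\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of cut elimination for $\GT$, the deep-inference sequent
calculus of Anttila, Iemhoff and Yang for propositional team logic with the split
and the inquisitive disjunction. Once a resolution of its antecedent is fixed, any
$\GT$-derivation, with or without cuts, can be pruned to a classical derivation.
We remove the cuts from these classical slices and join the results using the two
deep-inference rules. The argument needs neither team semantics nor rule
permutations, and it returns a derivation in normal form. Soundness, cutfree
completeness and sequent interpolation follow in a few lines each.
\end{abstract}

\section{Introduction}

In \emph{team semantics} \cite{hodges}, a formula is evaluated on a set of
valuations, a \emph{team}. This is the common framework of \emph{dependence logic}
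\cite{vaananen} and \emph{inquisitive logic} \cite{cr,cbook}, and it supports two
disjunctions. The \emph{split disjunction} $\vee$ divides a team between its
disjuncts, while the \emph{inquisitive disjunction} $\vvee$ requires the whole
team to satisfy one of them. Classical propositional logic, with its disjunction
read as $\vee$ and with $\vvee$ added, is known as \emph{basic propositional team
logic}.

Natural deduction for this logic goes back to \cite{yv}. For related logics there
are labelled sequent calculi \cite{chenma,bgmy} and a multi-type display calculus
\cite{fgpy}. Anttila, Iemhoff and Yang \cite{aiy} found a calculus $\GT$ that works
with ordinary sequents: it adds to the classical system $\Gcp$ two rules that act
on $\vvee$ at any depth in a formula. Their main theorem is that $\GT$ has
effective cut elimination \cite[Theorem 7.4]{aiy}. Gentzen's reductions do not
apply directly. Two of the rules demand a $\vvee$-free right context, and moving a
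cut above one of them may bring $\vvee$ into that context.

As far as we know, the existing proofs of the theorem are the three in \cite{aiy}.
Two are semantic. They show that the rules are sound for teams, using the closure
properties of the logic, and then that the cutfree rules are complete, using the
split property together with either semantic invertibility (Section 5 there) or
partial resolutions (Section 6). The third is syntactic (Section 7). It first
normalizes cutfree derivations by permuting the $\vvee$-rules past the other rules
and past each other, and then reduces the cuts one by one to classical cuts.

In this paper, we replace these arguments by one induction on derivations. A
\emph{resolution} of a formula is a classical formula obtained by choosing a
disjunct at each $\vvee$. Given a derivation and a resolution of its antecedent, we
keep one premise of each left $\vvee$-inference, skip the right
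$\vvee$-inferences, and copy everything else. What remains is a classical
derivation, which we call a \emph{slice}. This simplifies matters in three ways.

First, cuts need no preparation. The slice of the left premise of a cut supplies a
resolution of the cutformula, and that is just what is needed to slice the right
premise. All cuts become classical in a single pass.

Second, all occurrences of $\vvee$ are resolved together. We never have to compare
the positions of two occurrences, so the case distinctions of the syntactic proof
disappear. The context restrictions now help: they make the slices of two premises
agree on their shared context.

Third, teams play no part. The only fact about $\vvee$ that we use is an identity
between finite sets of formulas (Lemma~\ref{lem:union}). The soundness theorem,
the closure properties and the split property, on which both semantic proofs rest,
are not needed.

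The ingredients have precedents. The idea that an induction on a proof turns
resolutions of its assumptions into a resolution of its conclusion is Ciardelli's
\emph{resolution algorithm} for inquisitive natural deduction \cite{c14,c18}.
Keeping one premise of each additive branching, and the word `slice', come from
Girard \cite{girard}. Rebuilding a derivation from classical derivations of
resolutions is done in \cite[Theorems 6.9 and 7.4]{aiy}, and a counterpart of
Ciardelli's result for $\GT$ is deduced \emph{from} cut elimination in
\cite[Corollary 7.6]{aiy}. Our contribution is to reverse this dependence: that
counterpart has a direct proof, cuts included, and cut elimination follows from it.

Section~\ref{sec:prelim} fixes the language and the notion of resolution, and
Section~\ref{sec:GT} recalls the calculus. Section~\ref{sec:cut} proves cut
elimination from Lemmas~\ref{lem:union} and~\ref{lem:classical} alone; no result
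is imported. Sections~\ref{sec:complete} and~\ref{sec:interpolation} derive
completeness and interpolation, and Section~\ref{sec:conclusion} comments on the
scope of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax and Semantics}

\begin{definition}[Syntax]
With $p$ ranging over propositional variables, the \emph{classical formulas}
$\alpha$ and the \emph{formulas} $\phi$ are given by
\[
\alpha::=p\mid\bot\mid\neg\alpha\mid\alpha\wedge\alpha\mid\alpha\vee\alpha,
\qquad
\phi::=\alpha\mid\phi\wedge\phi\mid\phi\vee\phi\mid\phi\vvee\phi .
\]
\end{definition}

Thus $\vvee$ never occurs under a negation. The letters $\alpha,\beta$ always stand
for classical formulas and $\Xi,\Theta,\Lambda,\Omega$ for finite multisets of
them, while $\Gamma,\Delta,\Pi,\Sigma$ are arbitrary finite multisets of formulas.
We write $\chi\{\psi\}$ for a formula with one marked occurrence of $\psi$, and
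then $\chi\{\eta\}$ for the result of putting $\eta$ in its place. A classical
formula is true or false under a valuation in the usual sense.

The next definition is not used before Section~\ref{sec:complete}.

\begin{definition}[Semantics]
A \emph{team} is a set $t$ of valuations on a common domain. For formulas whose
variables lie in this domain:
\begin{align*}
&t\models p &&\text{iff}&& v(p)=1\text{ for all }v\in t;\\
&t\models\bot &&\text{iff}&& t=\emptyset;\\
&t\models\neg\alpha &&\text{iff}&& \{v\}\not\models\alpha\text{ for all }v\in t;\\
&t\models\phi\wedge\psi &&\text{iff}&& t\models\phi\text{ and }t\models\psi;\\
&t\models\phi\vee\psi &&\text{iff}&& t=s\cup u\text{ for some }s\models\phi
  \text{ and }u\models\psi;\\
&t\models\phi\vvee\psi &&\text{iff}&& t\models\phi\text{ or }t\models\psi.
\end{align*}
\end{definition}

\subsection{Resolutions}

\begin{definition}[Resolutions \cite{cbook,aiy}]
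For $\phi$ of the form $p$, $\bot$ or $\neg\alpha$, let $\Res(\phi):=\{\phi\}$.
Further, let
\begin{align*}
\Res(\phi\circ\psi)&:=\{\alpha\circ\beta\mid\alpha\in\Res(\phi),\
  \beta\in\Res(\psi)\}\quad\text{for }\circ\in\{\wedge,\vee\},\\
\Res(\phi\vvee\psi)&:=\Res(\phi)\cup\Res(\psi).
\end{align*}
The members of $\Res(\phi)$ are the \emph{resolutions} of $\phi$. For a multiset
$\Gamma=\phi_1,\ldots,\phi_n$ with $n\geq0$, $\Res(\Gamma)$ is the set of all
multisets $\alpha_1,\ldots,\alpha_n$ with $\alpha_k\in\Res(\phi_k)$ for each $k$.
\end{definition}

Resolutions are classical, and the sets $\Res(\Gamma)$ are finite, nonempty and
computable. A classical formula or multiset has exactly one resolution, namely
itself.

\begin{lemma}\label{lem:union}
$\Res(\Gamma,\chi\{\phi_L\vvee\phi_R\})
 =\Res(\Gamma,\chi\{\phi_L\})\cup\Res(\Gamma,\chi\{\phi_R\})$.
\end{lemma}
\begin{proof}
It suffices to treat the single formula $\chi$, which we do by induction on the
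depth of the marked occurrence. At depth $0$ the identity is the clause for
$\vvee$. Otherwise $\chi=\chi_1\circ\chi_2$ with $\circ\in\{\wedge,\vee,\vvee\}$,
and in all three cases the operation that forms $\Res(\chi)$ from $\Res(\chi_1)$
and $\Res(\chi_2)$ distributes over binary unions in each argument.
\end{proof}

\section{The System $\GT$}\label{sec:GT}

A \emph{sequent} $\Gamma\seq\Delta$ is a pair of finite multisets, its
\emph{antecedent} and its \emph{succedent}.

\begin{definition}[The calculus $\GT$ \cite{aiy}]\label{def:GT}
The axioms are $\Gamma,p\seq p,\Delta$ ($\mathsf{At}$) and
$\Gamma,\bot\seq\Delta$ ($\Lr\bot$). The rules are the following, where
$i\in\{L,R\}$, and where $\alpha$ and $\Lambda$ must be classical.
\begin{gather*}
\frac{\Gamma\seq\alpha,\Delta}{\Gamma,\neg\alpha\seq\Delta}\ \Lr\neg
\qquad\qquad
\frac{\Gamma,\alpha\seq\Delta}{\Gamma\seq\neg\alpha,\Delta}\ \Rr\neg
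\\[1ex]
\frac{\Gamma,\phi,\psi\seq\Delta}{\Gamma,\phi\wedge\psi\seq\Delta}\ \Lr\wedge
\qquad\qquad
\frac{\Gamma\seq\phi,\Lambda\qquad\Gamma\seq\psi,\Lambda}
     {\Gamma\seq\phi\wedge\psi,\Lambda,\Delta}\ \Rr\wedge
\\[1ex]
\frac{\Gamma,\phi\seq\Lambda\qquad\Gamma,\psi\seq\Lambda}
     {\Gamma,\phi\vee\psi\seq\Lambda,\Delta}\ \Lr\vee
\qquad\qquad
\frac{\Gamma\seq\phi,\psi,\Delta}{\Gamma\seq\phi\vee\psi,\Delta}\ \Rr\vee
\\[1ex]
\frac{\Gamma,\chi\{\phi_L\}\seq\Delta\qquad\Gamma,\chi\{\phi_R\}\seq\Delta}
     {\Gamma,\chi\{\phi_L\vvee\phi_R\}\seq\Delta}\ \Lr\vvee
\qquad\qquad
\frac{\Gamma\seq\chi\{\phi_i\},\Delta}
     {\Gamma\seq\chi\{\phi_L\vvee\phi_R\},\Delta}\ \Rr\vvee
\\[1ex]
\frac{\Gamma\seq\phi,\Delta\qquad\Pi,\phi\seq\Sigma}
     {\Pi,\Gamma\seq\Delta,\Sigma}\ \Cut
\end{gather*}
\end{definition}

By $\Gcp$ we mean the restriction of $\GT$ to sequents of classical formulas. The
systems $\GT^-$ and $\Gcp^-$ omit $\Cut$. The \emph{height} of a derivation is the
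number of sequents on a longest branch.

A valuation \emph{falsifies} $\Xi\seq\Lambda$ if it makes all of $\Xi$ true and all
of $\Lambda$ false, and $\Xi\seq\Lambda$ is \emph{tautological} if no valuation
falsifies it. The following is textbook material \cite{gentzen,ts}. We include the
proof to keep the paper self-contained.

\begin{lemma}[Classical cut elimination]\label{lem:classical}
Every sequent derivable in $\Gcp$ is tautological, and for every tautological
sequent one can compute a $\Gcp^-$-derivation.
\end{lemma}
\begin{proof}
No valuation falsifies an axiom. By the truth tables, a valuation that falsifies
the conclusion of a rule, $\Cut$ included, falsifies one of its premises. This
gives the first claim.

For the second, use induction on the number of occurrences of $\neg,\wedge,\vee$.
If some member of the sequent is compound, apply its rule backwards, taking
$\Delta$ empty in $\Rr\wedge$ and $\Lr\vee$. The premises have fewer connectives.
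They are tautological, because a valuation falsifying one of them falsifies the
conclusion. If no member is compound, consider the valuation that makes exactly the
variables of the antecedent true. It does not falsify the sequent, so either $\bot$
is in the antecedent or some variable is on both sides. Hence the sequent is an
axiom.
\end{proof}

\section{Cut Elimination and Derivation Normal Form}\label{sec:cut}

In this section, we take a derivation apart into classical slices and put it
together again without its cuts. We begin with an example.

\begin{example}
Consider the derivation
\[
\AxiomC{$p\seq p$}
\AxiomC{$p\seq p$}
\RightLabel{\footnotesize$\Lr\vee$}
\BinaryInfC{$p\vee p\seq p$}
\RightLabel{\footnotesize$\Rr\vvee$}
\UnaryInfC{$p\vee p\seq p\vvee q$}
\AxiomC{$p\seq p$}
\RightLabel{\footnotesize$\Rr\vvee$}
\UnaryInfC{$p\seq q\vvee p$}
\AxiomC{$q\seq q$}
\RightLabel{\footnotesize$\Rr\vvee$}
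\UnaryInfC{$q\seq q\vvee p$}
\RightLabel{\footnotesize$\Lr\vvee$}
\BinaryInfC{$p\vvee q\seq q\vvee p$}
\RightLabel{\footnotesize$\Cut$}
\BinaryInfC{$p\vee p\seq q\vvee p$}
\DisplayProof
\]
Skipping $\Rr\vvee$ on the left leaves $p\vee p\seq p$, which resolves the
cutformula to $p$. This selects the first premise of $\Lr\vvee$, where skipping
$\Rr\vvee$ leaves $p\seq p$. The slice is thus a classical cut of $p\vee p\seq p$
against $p\seq p$. Once that cut is removed, one application of $\Rr\vvee$ restores
the end sequent.
\end{example}

\begin{lemma}[Slicing]\label{lem:slice}
Given a $\GT$-derivation $\D$ and a resolution $\Xi$ of the antecedent of its end
sequent, one can compute a resolution $\Omega$ of the succedent and a
$\Gcp$-derivation of $\Xi\seq\Omega$, the \emph{slice of $\D$ at $\Xi$}. The slice
is no higher than $\D$, and it is cutfree if $\D$ is.
\end{lemma}
\begin{proof}
By induction on $\D$. We use the letters of Definition~\ref{def:GT} for its last
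inference, and a prime to denote a resolution.

Case 1: The last rule is $\Lr\vvee$ or $\Rr\vvee$. By Lemma~\ref{lem:union}, $\Xi$
is a resolution of the antecedent of some premise, and every resolution of the
succedent of that premise is a resolution of the succedent of the conclusion. Take
the slice of that premise at $\Xi$.

Case 2: The last rule is $\Cut$, so that $\Xi=\Pi',\Gamma'$. The slice of the left
premise at $\Gamma'$ ends in some $\Gamma'\seq\phi',\Delta'$. For this $\phi'$, the
slice of the right premise at $\Pi',\phi'$ ends in some $\Pi',\phi'\seq\Sigma'$. A
cut on $\phi'$ gives $\Pi',\Gamma'\seq\Delta',\Sigma'$.

Case 3: The last inference is an axiom or any other rule. Then $\Xi$ has the form
of the antecedent in the right column below. Slice the premises at the antecedents
in the middle column. The induction hypothesis returns succedents of the form shown
there, since $\alpha$ and $\Lambda$ are their own only resolutions. Now apply the
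same axiom or rule, with $\Delta^\circ$ an arbitrary resolution of $\Delta$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
 & \text{slices of the premises} & \text{slice of }\D\\ \hline
\mathsf{At} & & \Gamma',p\seq p,\Delta^\circ\\
\Lr\bot & & \Gamma',\bot\seq\Delta^\circ\\
\Lr\neg & \Gamma'\seq\alpha,\Delta' & \Gamma',\neg\alpha\seq\Delta'\\
\Rr\neg & \Gamma',\alpha\seq\Delta' & \Gamma'\seq\neg\alpha,\Delta'\\
\Lr\wedge & \Gamma',\phi',\psi'\seq\Delta' & \Gamma',\phi'\wedge\psi'\seq\Delta'\\
\Rr\vee & \Gamma'\seq\phi',\psi',\Delta' & \Gamma'\seq\phi'\vee\psi',\Delta'\\
\Rr\wedge & \Gamma'\seq\phi',\Lambda\quad\text{and}\quad\Gamma'\seq\psi',\Lambda
  & \Gamma'\seq\phi'\wedge\psi',\Lambda,\Delta^\circ\\
\Lr\vee & \Gamma',\phi'\seq\Lambda\quad\text{and}\quad\Gamma',\psi'\seq\Lambda
  & \Gamma',\phi'\vee\psi'\seq\Lambda,\Delta^\circ
\end{array}
\]
In every row the final succedent is a resolution of the original one.

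Each inference of $\D$ has been dropped or replaced by an instance of the same
rule, which gives the claims about height and cuts. Every choice was made from a
finite computable set, so the construction is effective.
\end{proof}

The last two rows are where the context restriction matters. Without it, the slices
of the two premises could resolve their common right context differently, as
happens with $p\seq p\vvee\neg p$ and $\neg p\seq p\vvee\neg p$.

\begin{lemma}[Assembly]\label{lem:assembly}
For any $f:\Res(\Gamma)\to\Res(\Delta)$, one can effectively derive
\begin{enumerate}
\item[(i)] each $\Xi\seq\Delta$ with $\Xi\in\Res(\Gamma)$ from $\Xi\seq f(\Xi)$,
  using only $\Rr\vvee$;
\item[(ii)] $\Gamma\seq\Delta$ from the sequents $\Xi\seq\Delta$ with
  $\Xi\in\Res(\Gamma)$, using only $\Lr\vvee$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use induction on the number of occurrences of $\vvee$, in $\Delta$ for (i) and in
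$\Gamma$ for (ii). If there are none, then $f(\Xi)=\Delta$, respectively
$\Res(\Gamma)=\{\Gamma\}$. Otherwise, apply the rule backwards to any occurrence.
By Lemma~\ref{lem:union}, in (i) we can choose the premise so that $f(\Xi)$ is a
resolution of its succedent, and in (ii) the resolutions of the two new antecedents
together make up $\Res(\Gamma)$. The induction hypothesis applies to these
premises.
\end{proof}

Following \cite{aiy}, a derivation of $\Gamma\seq\Delta$ is in \emph{normal form}
if it consists of $\Gcp^-$-derivations of the sequents $\Xi\seq f(\Xi)$, for some
$f:\Res(\Gamma)\to\Res(\Delta)$, followed by steps (i) and (ii).

\begin{theorem}[Cut elimination]\label{thm:cut}
Every $\GT$-derivation $\D$ of $\Gamma\seq\Delta$ can be effectively transformed
into a $\GT^-$-derivation of $\Gamma\seq\Delta$, and indeed into one in normal
form.
\end{theorem}
\begin{proof}
For each $\Xi\in\Res(\Gamma)$, Lemma~\ref{lem:slice} gives some
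$f(\Xi)\in\Res(\Delta)$ and a $\Gcp$-derivation of $\Xi\seq f(\Xi)$. Make these
derivations cutfree by Lemma~\ref{lem:classical}, and join them by
Lemma~\ref{lem:assembly}.
\end{proof}

Any cut elimination procedure for $\Gcp$ can serve in the middle step. With the
Gentzen-style procedure used in \cite{aiy}, the transformation is purely syntactic.
If $\D$ has no cuts, the middle step can be left out, which gives the following.

\begin{corollary}[Derivation normal form]\label{cor:nf}
Every $\GT^-$-derivation $\D$ can be effectively transformed into a derivation of
the same sequent in normal form, whose classical parts are slices of $\D$ and hence
no higher than $\D$.
\end{corollary}

In \cite[Theorem 7.2]{aiy} the passage to normal form is described as
height-preserving. This cannot hold for the derivation as a whole. The sequent
$p\seq(p\vvee q)\wedge(p\vvee q)$ has a derivation of height $3$, ending in
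$\Rr\wedge$. In normal form it needs two applications of $\Rr\vvee$ below a
classical sequent that is not an axiom, and so height at least $4$. Cut elimination
is not affected.

\section{Completeness and Countermodel Construction}\label{sec:complete}

We now bring in teams. A \emph{countermodel} to $\Gamma\seq\Delta$ is a team that
satisfies every member of $\Gamma$ but not $\bigvee\Delta$, where
$\bigvee\emptyset:=\bot$. A sequent without countermodels is \emph{valid}. The
link with resolutions is the well-known normal form of the logic \cite{cbook,aiy}.

\begin{lemma}\label{lem:teams}
$t\models\phi$ iff some $\alpha\in\Res(\phi)$ is true under every $v\in t$.
\end{lemma}
\begin{proof}
By induction on $\phi$. The cases $p$, $\bot$, $\wedge$ and $\vvee$ are immediate.
For $\neg\beta$, the induction hypothesis says that $\{v\}\models\beta$ iff $\beta$
is true under $v$. For $\vee$, the formula $\alpha\vee\beta$ is true throughout $t$
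iff $t$ is the union of a team throughout which $\alpha$ is true and a team
throughout which $\beta$ is true.
\end{proof}

\begin{theorem}[Soundness, cutfree completeness and countermodels]\label{thm:complete}
For any sequent $\Gamma\seq\Delta$, the following are equivalent:
\begin{enumerate}
\item[(i)] it is derivable in $\GT$;
\item[(ii)] for each $\Xi\in\Res(\Gamma)$ there is $\Omega\in\Res(\Delta)$ such
  that $\Xi\seq\Omega$ is tautological;
\item[(iii)] it is derivable in $\GT^-$;
\item[(iv)] it is valid.
\end{enumerate}
From the sequent one can compute either a $\GT^-$-derivation or a countermodel.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:slice} and~\ref{lem:classical} lead from (i) to (ii), and
Lemmas~\ref{lem:classical} and~\ref{lem:assembly} from (ii) to (iii). Trivially,
(iii) implies (i).

By Lemma~\ref{lem:teams}, $t$ is a countermodel iff some $\Xi\in\Res(\Gamma)$ is
true throughout $t$ while, for every $\Omega\in\Res(\Delta)$, some $v\in t$ makes
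all of $\Omega$ false. Such a $\Xi$ violates (ii). Conversely, if $\Xi$ violates
(ii), then the team of all valuations on the variables of the sequent that make
$\Xi$ true is a countermodel. So (ii) and (iv) are equivalent. Finally, (ii) is
decidable, and the constructions in both outcomes are effective.
\end{proof}

\section{Interpolation}\label{sec:interpolation}

Condition (ii) above also reduces the sequent interpolation theorem
\cite[Theorem 8.1]{aiy} to its classical case. Let $\Var^+(\Gamma)$ and
$\Var^-(\Gamma)$ be the sets of variables with an occurrence in $\Gamma$ under an
even, respectively odd, number of negations. Say that $\phi$ \emph{fits} the
partitioned sequent $\Gamma_1;\Gamma_2\seq\Delta_1;\Delta_2$ if, whenever
$\{i,j\}=\{+,-\}$,
\[
\Var^i(\phi)\subseteq\bigl(\Var^i(\Gamma_1)\cup\Var^j(\Delta_1)\bigr)\cap
\bigl(\Var^j(\Gamma_2)\cup\Var^i(\Delta_2)\bigr).
\]
We use Lyndon's theorem for classical propositional logic
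(\cite{lyndon}; \cite[pp.~116--118]{ts}) in this form: if
$\Xi,\Theta\seq\Lambda,\Omega$ is tautological, then some classical $\beta$ fitting
$\Xi;\Theta\seq\Lambda;\Omega$ makes both $\Xi\seq\Lambda,\beta$ and
$\Theta,\beta\seq\Omega$ tautological.

\begin{theorem}[Sequent interpolation]
Suppose $\Gamma_1,\Gamma_2\seq\Lambda,\Delta$ is derivable in $\GT$, with $\Lambda$
classical. Then there is a formula $\phi$ fitting
$\Gamma_1;\Gamma_2\seq\Lambda;\Delta$ such that $\Gamma_1\seq\Lambda,\phi$ and
$\Gamma_2,\phi\seq\Delta$ are derivable in $\GT^-$. If $\Delta$ is classical, so is
$\phi$.
\end{theorem}
\begin{proof}
For $\Xi\in\Res(\Gamma_1)$ and $\Theta\in\Res(\Gamma_2)$,
Theorem~\ref{thm:complete} gives $\Omega_{\Xi\Theta}\in\Res(\Delta)$ such that
$\Xi,\Theta\seq\Lambda,\Omega_{\Xi\Theta}$ is tautological. Take
$\beta_{\Xi\Theta}$ as in Lyndon's theorem and put
$\beta_\Xi:=\bigwedge_\Theta\beta_{\Xi\Theta}$. Then all the sequents
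\[
\Xi\seq\Lambda,\beta_\Xi\qquad\text{and}\qquad
\Theta,\beta_\Xi\seq\Omega_{\Xi\Theta}
\]
are tautological. If $\Delta$ is not classical, let $\phi$ be the
$\vvee$-disjunction of the $\beta_\Xi$, whose resolutions are exactly the
$\beta_\Xi$. If $\Delta$ is classical, then $\Omega_{\Xi\Theta}=\Delta$ always, and
we let $\phi$ be their $\vee$-disjunction. Either way, both required sequents
satisfy condition (ii) of Theorem~\ref{thm:complete}. Passing to a resolution never
enlarges $\Var^+$ or $\Var^-$, so $\phi$ fits.
\end{proof}

Taking $\Gamma_2$ and $\Lambda$ empty gives Craig's and Lyndon's interpolation for
the logic. The construction in \cite{aiy} has the advantage that its interpolants
are of size linear in a cutfree derivation; we claim no such bound.

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that cut elimination for $\GT$ comes down to one observation: the
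rules for $\vvee$ only select resolutions, and every other rule, $\Cut$ included,
survives the passage to resolutions. The height-preserving weakening, inversion and
contraction lemmas of \cite[Section 4]{aiy} were not needed, and we have not
reproved them.

Slicing and assembly do not depend on the base logic being classical. For instance,
an intuitionistic variant of $\GT$ is raised as a topic for further study in
\cite[Section 10]{aiy}. Suppose the negation rules are replaced by their
multi-succedent intuitionistic versions
\[
\frac{\Gamma,\neg\alpha\seq\alpha,\Delta}{\Gamma,\neg\alpha\seq\Delta}
\qquad\text{and}\qquad
\frac{\Gamma,\alpha\seq{}}{\Gamma\seq\neg\alpha,\Delta}.
\]
In Lemma~\ref{lem:slice}, slice the first premise at $\Gamma',\neg\alpha$ and the
second at $\Gamma',\alpha$, and in the second rule resolve $\Delta$ arbitrarily.
Nothing else changes, so cut elimination for this system again reduces to cut
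elimination for its $\vvee$-free part. The method does rely on
Lemma~\ref{lem:union}, and connectives that fail to distribute over $\vvee$, such
as the implication of inquisitive logic, would require a further idea.

\begin{thebibliography}{99}

\bibitem{aiy} A.~Anttila, R.~Iemhoff and F.~Yang. A deep-inference sequent calculus
for basic propositional team logic (without delving too deep). arXiv:2508.07509,
2025.

\bibitem{bgmy} F.~Barbero, M.~Girlando, V.~M\"uller and F.~Yang. Labelled sequent
calculi for propositional team logics. arXiv:2606.31860, 2026.

\bibitem{chenma} J.~Chen and M.~Ma. Labelled sequent calculus for inquisitive
logic. In \emph{Logic, Rationality, and Interaction (LORI 2017)}, LNCS 10455,
526--540. Springer, 2017.

\bibitem{c14} I.~Ciardelli. Interrogative dependencies and the constructive content
of inquisitive proofs. In \emph{Logic, Language, Information, and Computation
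(WoLLIC 2014)}, 109--123. Springer, 2014.

\bibitem{c18} I.~Ciardelli. Questions as information types. \emph{Synthese} 195,
321--365, 2018.

\bibitem{cbook} I.~Ciardelli. \emph{Inquisitive Logic: Consequence and Inference in
the Realm of Questions}. Trends in Logic 60. Springer, 2022.

\bibitem{cr} I.~Ciardelli and F.~Roelofsen. Inquisitive logic.
\emph{J. Philos. Logic} 40, 55--94, 2011.

\bibitem{fgpy} S.~Frittella, G.~Greco, A.~Palmigiano and F.~Yang. A multi-type
calculus for inquisitive logic. In \emph{Logic, Language, Information, and
Computation (WoLLIC 2016)}, 215--233. Springer, 2016.

\bibitem{gentzen} G.~Gentzen. Untersuchungen \"uber das logische Schlie{\ss}en
I, II. \emph{Math. Z.} 39, 176--210 and 405--431, 1935.

\bibitem{girard} J.-Y.~Girard. Linear logic. \emph{Theoret. Comput. Sci.} 50,
1--101, 1987.

\bibitem{hodges} W.~Hodges. Compositional semantics for a language of imperfect
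information. \emph{Log. J. IGPL} 5, 539--563, 1997.

\bibitem{lyndon} R.~C.~Lyndon. An interpolation theorem in the predicate calculus.
\emph{Pacific J. Math.} 9, 129--142, 1959.

\bibitem{ts} A.~S.~Troelstra and H.~Schwichtenberg. \emph{Basic Proof Theory},
2nd ed. Cambridge University Press, 2000.

\bibitem{vaananen} J.~V\"a\"an\"anen. \emph{Dependence Logic}. Cambridge University
Press, 2007.

\bibitem{yv} F.~Yang and J.~V\"a\"an\"anen. Propositional logics of dependence.
\emph{Ann. Pure Appl. Logic} 167, 557--589, 2016.

\end{thebibliography}
\end{document}
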